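\documentclass[10pt,a4paper]{article}
\usepackage[hscale=0.7,vscale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\la}{\leftarrow}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cons}{\textup{\textsc{Cons}}}
\newcommand{\Pol}{\ensuremath{\mathrm{P}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\coNP}{\ensuremath{\mathrm{coNP}}}
\newcommand{\DP}{\ensuremath{\mathrm{DP}}}
\newcommand{\Th}{\ensuremath{\Theta_2^P}}
\newcommand{\Si}{\ensuremath{\Sigma_2^P}}

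\title{A Schaefer Theorem for Disjunctive Answer Set Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether a disjunctive logic program has an answer set is
\Si-complete, and several classes of programs are known for which the
problem is easier. We classify all classes that arise by fixing finitely many
programs and forming unions of their substitution instances. For each of
them, the consistency problem is in \Pol, Turing equivalent to
\textsc{Sat}, or \Si-complete, and a finite test tells which. If some
program in the class has two answer sets, the problem is in \Pol\ or
complete for one of \NP, \coNP, \DP, \Th, and \Si. All these possibilities
occur. Without that condition, the problem can also be equivalent to
\textsc{Unique Sat}. As a consequence, we obtain the full list of classes
with consistency in \NP\ that are closed under union and substitution.
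Unless $\NP=\coNP$, and up to strong equivalence, every such class is
trivial or consists of positive, of normal, of dual-normal, or of
\emph{affine} programs.
\end{abstract}

\section{Introduction}

Answer Set Programming (ASP) represents a search problem as a logic
program whose answer sets are the solutions [Brewka et al., 2011]. For
propositional disjunctive programs, the \emph{consistency} problem, which
asks whether an answer set exists, is \Si-complete [Eiter and Gottlob,
1995]. Solvers for the full language therefore treat the minimality test
as a second search problem. This is unnecessary for classes of programs
with consistency in \NP, and much effort has gone into finding such classes.

Some of them, like the head-cycle free programs [Ben-Eliyahu and Dechter,
1994], restrict the way in which rules are connected. Others restrict only
the building blocks. Truszczy\'nski [2011] classified all classes given by
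bounds on the numbers of atoms in the head, the positive body and the
negative body of a rule. In this schema, three maximal classes have
consistency in \NP: the normal, the positive, and the \emph{dual-normal}
programs. Fichte et al.\ [2015] studied the last of these, which had long
been overlooked, and showed that its SE-models mirror those of normal
programs.

Have other classes been overlooked as well? Counting atoms cannot answer
this question, since it does not see how rules work together. Consider the
programs that are built from constraints and from copies of
\[
 \{a\vee b\vee c\la;\ \ a\la b,c;\ \ b\la a,c;\ \ c\la a,b\}.
\]
They are not head-cycle free, and the arities of their rules allow for
\Si-hardness. Yet their consistency problem is in \NP. The four rules say
that an odd number of $a,b,c$ is true, and so minimality can be tested by
Gaussian elimination.

In classical logic, the theorem of Schaefer [1978] settles all questions
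of this kind. It determines the complexity of satisfiability for every
finite set of building blocks. There are counterparts for circumscription
[Kirousis and Kolaitis, 2004; Durand et al., 2012], default logic
[Chapdelaine et al., 2007], and abduction [Nordh and Zanuttini, 2008]. To
our knowledge, there has been none for ASP. Truszczy\'nski [2011] pointed
out an obstacle: under the answer-set semantics, a program is not the
conjunction of its rules. He left open whether semantic definitions of
classes could give useful results. A second obstacle is that auxiliary
atoms take part in minimization, so that the usual gadget constructions
need not preserve answer sets.

\paragraph{Main Contributions}
We prove a Schaefer theorem for disjunctive ASP (Theorem~\ref{thm:main}).
The building blocks are arbitrary finite programs. We do not assume that
facts, constraints or any means of guessing are among them. The criteria
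are closure properties of the unfounded sets of the building blocks. They
give a trichotomy under Turing reductions for all classes, and the exact
many-one degree in all cases but one. In that case, every program has at
most one answer set, and we show that the problem can be equivalent to
\textsc{Unique Sat}. The classification includes \coNP-, \DP- and
\Th-complete classes, which do not appear in the schema based on arities.

Our second group of results answers the question above
(Theorem~\ref{thm:np}). Apart from two degenerate cases, there are exactly
three reasons for consistency to be in \NP: unfounded sets are closed under
union, under intersection, or under symmetric difference. The first two
describe normal and dual-normal programs. The third describes the class
that we call affine. We also derive classifications for query answering
and for languages with arbitrary propositional formulas.

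\section{Preliminaries}

A \emph{rule} has the form $H\la B^+,\neg B^-$, where $H$, $B^+$ and $B^-$
are finite sets of atoms. It is a \emph{constraint} if $H=\emptyset$, and
\emph{proper} otherwise. A \emph{program} $P$ is a finite set of rules, and
$\at(P)$ is its set of atoms. A program is \emph{positive} if all its rules
have $B^-=\emptyset$, \emph{normal} if they have $|H|\le1$, and
\emph{dual-normal} if its proper rules have $|B^+|\le1$. A finite set $Y$
of atoms is a \emph{model} of $P$, written $Y\models P$, if every rule has
$(H\cup B^-)\cap Y\ne\emptyset$ or $B^+\not\subseteq Y$. We write $\Mod(P)$
for the set of models contained in $\at(P)$. The \emph{reduct} $P^Y$
consists of the rules $H\la B^+$ for which $P$ has a rule
$H\la B^+,\neg B^-$ with $B^-\cap Y=\emptyset$. The set $\AS(P)$ of
\emph{answer sets} consists of all $Y$ that are minimal models of $P^Y$
[Gelfond and Lifschitz, 1991].

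For a model $Y$ of $P$, the \emph{unfounded} subsets of $Y$ [Leone et al.,
1997] are the members of
\[
 \U_P(Y)=\{U\subseteq Y\mid Y\sm U\models P^Y\}.
\]
Thus, the SE-models of $P$ are the pairs $(Y\sm U,Y)$ with $U\in\U_P(Y)$.
Two programs are \emph{strongly equivalent}, that is, interchangeable in
every larger program, if and only if they have the same models and the same
unfounded sets [Lifschitz et al., 2001; Turner, 2003].

A \emph{substitution} for $P$ is a map $\sigma$ from $\at(P)$ to atoms. It
need not be injective. Applying it to all rules gives the \emph{instance}
$P\sigma$.

\begin{proposition}\label{prop:basic}
Let $Y$ be a model of $P$, and let $U\subseteq Y$.
\begin{enumerate}
\item $\emptyset\in\U_P(Y)$, and $Y\in\AS(P)$ if and only if
 $\U_P(Y)=\{\emptyset\}$.
\item If $Y\models Q$, then $\U_{P\cup Q}(Y)=\U_P(Y)\cap\U_Q(Y)$. Moreover,
 $U\in\U_P(Y)$ if and only if $U\cap\at(P)\in\U_P(Y\cap\at(P))$.
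\item A set $M$ is a model of $P\sigma$ if and only if
 $\sigma^{-1}(M)\models P$. In that case, $V\subseteq M$ is in
 $\U_{P\sigma}(M)$ if and only if $\sigma^{-1}(V)\in\U_P(\sigma^{-1}(M))$.
\item If $P$ consists of constraints, then $U\in\U_P(Y)$.
\item If $Y\subseteq Z\models P$ and $U\in\U_P(Y)$, then
 $U\cup(Z\sm Y)\in\U_P(Z)$. In particular, $Z\sm Y\in\U_P(Z)$.
\end{enumerate}
\end{proposition}

Items (1)--(4) follow from the definitions, and we use them without
mention. Item (5) holds because $P^Z\subseteq P^Y$. We refer to it as
\emph{completeness}. It is the only restriction: any choice of models
$Y\subseteq A$ and of families $\U(Y)\ni\emptyset$ of subsets of $Y$ that
obeys (5) is realized by a program over $A$ [Eiter et al., 2013]. Note that
(5) is vacuous if the models form an antichain.

We identify families of subsets of a finite set with Boolean relations. A
\emph{polymorphism} of a set of relations is a Boolean operation that,
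applied coordinatewise, preserves each of them. We call $\wedge$, $\vee$,
the ternary majority, and $x\oplus y\oplus z$ the \emph{Schaefer
operations}. The following results are classical; see Chen [2006] for
proofs.

\begin{proposition}\label{prop:bool}
Let $\Lambda$ be a finite set of Boolean relations.
\begin{enumerate}
\item {\rm[Schaefer, 1978]} Satisfiability of conjunctions of relations
 from $\Lambda$ is in \Pol\ if a constant or a Schaefer operation is a
 polymorphism, and is \NP-complete otherwise. With a Schaefer operation,
 it stays in \Pol\ when variables may be fixed to constants.
\item {\rm[Post, 1941]} If no Schaefer operation is a polymorphism, then
 each polymorphism depends on at most one argument.
\item {\rm[Geiger, 1968; Bodnarchuk et al., 1969]} If all polymorphisms are
 projections, then every Boolean relation is defined by an existentially
 quantified conjunction of equalities and relations from $\Lambda$.
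\end{enumerate}
\end{proposition}

A \emph{1-in-3 formula} $\varphi$ is a nonempty set of triples of
variables. A \emph{solution} is a subset of $\var(\varphi)$ that contains
the variables at exactly one position of each triple. This relation has
only projections as polymorphisms. It also defines disequality, through the
triples $(u,u,v)$ and $(x,y,u)$.

The class \DP\ consists of the intersections of a language in \NP\ with one
in \coNP. The class \Th\ consists of the languages decidable in polynomial
time with one round of parallel \NP\ queries or, equivalently, with any
fixed number of rounds [Buss and Hay, 1991]. Unless we say otherwise,
reductions are polynomial-time many-one.

\section{Classification of Program Languages}

\begin{definition}
A \emph{language} $\Gamma$ is a finite set of programs, called
\emph{templates}. A \emph{$\Gamma$-program} is a finite union of instances
of templates, called its \emph{blocks}. The problem $\Cons(\Gamma)$ is to
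decide whether a given $\Gamma$-program has an answer set.
\end{definition}

We assume that the blocks are given. For fixed $\Gamma$, they can be found
in polynomial time by trying all substitutions. A class defined by finite
bounds on rule arities is the special case in which each template is a
single rule.

\begin{definition}\label{def:props}
Let $\circ$ be one of $\cup$, $\cap$, and symmetric difference $\sd$. A
program $P$ has one of the following properties if the condition next to it
holds for all models $Y,Z$ of $P$ and all $U,V\in\U_P(Y)$.
\begin{center}\upshape
\begin{tabular}{ll}
\emph{trivial} & $Y\in\U_P(Y)$\\
\emph{classical} & $Y\sm U\models P$\\
\emph{deterministic} & $Y\sm Z\in\U_P(Y)$\\
\emph{$\circ$-closed} & $U\circ V\in\U_P(Y)$\\
\emph{weakly $\circ$-closed} & $U\circ V\in\U_P(Y)$ if
 $(U\cup V)\cap Z=\emptyset$\\
\emph{inward} & $U\cap Z\in\U_P(Z)$\\
\emph{outward} & $U\sm Z\in\U_P(Y)$, and $U\in\U_P(Z)$ if $U\subseteq Z$
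\end{tabular}
\end{center}
A language has such a property if all its templates do. A language is
\begin{itemize}
\item \emph{(weakly) tame} if it is (weakly) $\circ$-closed for some $\circ$;
\item \emph{separable} if it is inward or outward;
\item \emph{simple} if majority or $x\oplus y\oplus z$ is a polymorphism of
 $\{\Mod(T)\mid T\in\Gamma\}$.
\end{itemize}
\end{definition}

It suffices to test the conditions for $Y,Z\in\Mod(P)$, so they are
decidable. Each of the seven properties in the table passes from the
templates to all $\Gamma$-programs. Indeed, models and unfounded sets are
determined block by block, and preimages under substitutions commute with
the set operations involved.

Informally, tameness makes the minimality test easy, and simplicity makes
the search for models easy. Separability says that a guess cannot decide
whether a given true atom is supported. We can now state the main result.

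\begin{theorem}\label{thm:main}
For every language $\Gamma$, the first of the following cases that applies
gives the complexity of $\Cons(\Gamma)$.
\begin{enumerate}
\item $\Gamma$ is trivial. The problem is in \Pol.
\item $\Gamma$ is classical. The problem is the satisfiability problem for
 the relations $\Mod(T)$, $T\in\Gamma$. It is in \Pol\ or \NP-complete
 according to Proposition~\ref{prop:bool}(1).
\item $\Gamma$ is deterministic. Every $\Gamma$-program has at most one
 answer set. The problem is in \Pol\ if $\Gamma$ is tame. Otherwise, it is
 \coNP-hard and in \Th.
\item $\Gamma$ is not separable. The problem is \NP-complete if $\Gamma$ is
 tame, and \Si-complete otherwise.
\item $\Gamma$ is separable. The complexity is as follows.
\begin{center}\upshape
\begin{tabular}{l|ccc}
 & tame & weakly tame, not tame & not weakly tame\\\hline
simple & in \Pol & \coNP-complete & \coNP-complete\\
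not simple & \NP-complete & \DP-complete & \Th-complete
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

The next two sections contain the proof. Every problem in \Th\ that is
\NP-hard or \coNP-hard is Turing equivalent to \textsc{Sat}. Hence, the
theorem yields a trichotomy.

\begin{corollary}
For every language $\Gamma$, the problem $\Cons(\Gamma)$ is in \Pol,
polynomial-time Turing equivalent to \textsc{Sat}, or \Si-complete.
\end{corollary}

To see that all degrees occur, consider the templates
\begin{align*}
 T_1&=\{a\vee b\la;\ \la\neg c;\ c\la a,b;\ a\la c;\ b\la c\},\\
 T_2&=\{a\vee b\vee d\la;\ \la\neg c,\neg d;\ c\la a,b;\ a\la c;\ b\la c;\
        \la a,d;\ \la b,d\},\\
 T_3&=\{a\vee b\la;\ \la a,b\},\\
 T_4&=\{a\vee b\vee c\la;\ \la a,b;\ \la a,c;\ \la b,c\}.
\end{align*}
The program $T_1$ is an example of Fichte et al.\ [2015]. Its only model is
$\{a,b,c\}$, with the unfounded sets $\emptyset$, $\{a,c\}$ and $\{b,c\}$.
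The program $T_2$ has this model with the same unfounded sets, and also the
answer set $\{d\}$. The models of $T_3$ and $T_4$ are their singletons, all
of them answer sets. So, the four templates are inward. Consistency is in
\Pol\ for $\{T_3\}$, \NP-complete for $\{T_4\}$, \coNP-complete for
$\{T_1,T_3\}$, \DP-complete for $\{T_1,T_4\}$, and \Th-complete for
$\{T_2,T_4\}$. The template $\{a\vee b\la\}$ is neither inward nor outward,
and together with $T_1$ it gives a \Si-complete problem.

\section{Upper Bounds}

Throughout this section, $P$ is a $\Gamma$-program with blocks
$Q_1,\dots,Q_m$. Membership in \Si\ holds for all programs. We use the
following consequence of Proposition~\ref{prop:bool}(1). Suppose that for
each $i$ we have a $\circ$-closed family $\R_i$ of subsets of $\at(Q_i)$,
with the same $\circ$ for all $i$. Given a set $E$, we can then compute in
polynomial time the union of all $V\subseteq E$ with
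$V\cap\at(Q_i)\in\R_i$ for all $i$. We call this \emph{solving} the
families $\R_i$.

\begin{proposition}\label{prop:up}
Cases (1) and (2) of Theorem~\ref{thm:main} hold, and so do the uniqueness
claim and the upper bounds of Case (3). If $\Gamma$ is tame, then
$\Cons(\Gamma)$ is in \NP.
\end{proposition}
\begin{proof}
A trivial program has no nonempty answer set, so it is consistent if and
only if $\emptyset$ is a model. In a classical program, every minimal model
is an answer set, so consistency coincides with satisfiability. If $\Gamma$
is tame, we guess a model $Y$ and test whether $\U_P(Y)=\{\emptyset\}$ by
solving the families $\U_{Q_i}(Y\cap\at(Q_i))$.

Let $\Gamma$ be deterministic. An answer set $Y$ is contained in every
model $Z$, because $Y\sm Z$ is unfounded. So, the only candidate is
$\bigcap\Mod(P)$. One round of \NP\ queries computes it, and one more query
tests it. This gives membership in \Th.

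Now let $\Gamma$ also be $\circ$-closed. Let $\R_i$ be the closure of
$\{\at(Q_i)\sm Z\mid Z\in\Mod(Q_i)\}$ under $\circ$. By solving, we compute
the union $F$ of all $V\subseteq\at(P)$ with $V\cap\at(Q_i)\in\R_i$ for all
$i$. Suppose that $Y$ is an answer set. Then $\at(P)\sm Y$ is one of these
sets $V$. Conversely, consider any such $V$. Intersection with $Y$
distributes over $\circ$. Hence, $Y\cap V\cap\at(Q_i)$ is a
$\circ$-combination of sets $(Y\cap\at(Q_i))\sm Z$ with $Z\in\Mod(Q_i)$, and
so it is unfounded for $Q_i$. Thus $Y\cap V\in\U_P(Y)$, and
$Y\cap V=\emptyset$. It follows that $\at(P)\sm F$ is the only candidate,
and we can test it in polynomial time.
\end{proof}

We turn to separable languages. Both inward and outward programs satisfy
\begin{equation}\label{eq:inv}
 U\in\U_P(Y)\iff U\in\U_P(Z)
 \qquad\text{for all models $Y,Z$ and all $U\subseteq Y\cap Z$.}
\end{equation}
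In particular, in an inward program, $U\in\U_P(Y)$ implies
$U\cap Z\in\U_P(Y)$ for every model $Z$. We will partition the atoms into
cells whose minimality tests do not depend on one another.

Let $\top$ be a fresh atom, and let $S_i=\at(Q_i)\cup\{\top\}$. We maintain
a preorder $\le$ on $\at(P)\cup\{\top\}$, initially equality. We also
maintain families $\M_i$, initially
$\{Z\cup\{\top\}\mid Z\in\Mod(Q_i)\}$. We repeat two steps until nothing
changes.
\begin{itemize}
\item If $a,b\in S_i$ and every member of $\M_i$ that contains $a$ also
 contains $b$, add $a\le b$ and close $\le$ under transitivity.
\item If $a,b\in S_i$ and $a\le b$, remove from $\M_i$ all sets that
 contain $a$ but not $b$.
\end{itemize}
This takes polynomial time. By induction, for every $Y\in\Mod(P)$, the set
$Y\cup\{\top\}$ is upward closed under $\le$, and its intersection with
$S_i$ stays in $\M_i$. At the end, for all $a,b\in S_i$,
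\begin{equation}\label{eq:le}
 a\le b\iff\text{every member of $\M_i$ that contains $a$ contains $b$.}
\end{equation}

The \emph{cells} are the equivalence classes of $\le$, with $\top$ removed.
The \emph{top cell} is the one obtained from the class of $\top$. Every
$Y\in\Mod(P)$ is a union of cells and includes the top cell. For a cell
$E$, each member of $\M_i$ includes $E\cap S_i$ or is disjoint from it. We
define
\[
 \R_i(E)=\{V\subseteq E\cap S_i\mid V\in\U_{Q_i}(Z)
 \text{ for some $Z\in\M_i$ with $E\cap S_i\subseteq Z$}\}.
\]
By (\ref{eq:inv}), all admissible sets $Z$ contribute the same sets $V$. We
call $E$ \emph{bad} if some nonempty $V\subseteq E$ has
$V\cap S_i\in\R_i(E)$ for all $i$. This condition is in \NP.

\begin{lemma}\label{lem:cells}
Let $\Gamma$ be separable. A set $Y\in\Mod(P)$ is an answer set if and only
if it includes no bad cell.
\end{lemma}
\begin{proof}
By (\ref{eq:inv}), a cell $E\subseteq Y$ is bad if and only if it includes
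a nonempty member of $\U_P(Y)$. So, given a nonempty $U\in\U_P(Y)$, it
suffices to find a cell $E$ with $\emptyset\ne U\cap E\in\U_P(Y)$.

If $\Gamma$ is inward, let $E$ be the cell of a $\le$-maximal element of
$U$. Consider a block $Q_i$. If $U\cap E\cap S_i=\emptyset$, then $U\cap E$
is unfounded for $Q_i$. Otherwise, take $a\in U\cap E\cap S_i$. Every
$b\in(U\cap S_i)\sm E$ satisfies $a\not\le b$. By (\ref{eq:le}), some
$Z_b\in\M_i$ includes $E\cap S_i$ and omits $b$. Intersecting $U\cap S_i$
with the sets $Z_b$, one after another, keeps it in $\U_{Q_i}(Y)$. The
result is $U\cap E\cap S_i$.

If $\Gamma$ is outward, take the cell of a $\le$-minimal element instead.
Now $b\not\le a$, so some $Z_b\in\M_i$ contains $b$ and is disjoint from
$E\cap S_i$. Subtracting the sets $Z_b$ gives the same conclusion.
\end{proof}

\begin{proposition}
The upper bounds of Case (5) of Theorem~\ref{thm:main} hold.
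\end{proposition}
\begin{proof}
One round of \NP\ queries finds the bad cells. One more query asks for a
model that avoids them. So, the problem is in \Th.

If $\Gamma$ is simple, the last query can be answered in polynomial time. A
certificate of inconsistency is then a set of cells that no model avoids,
with a witness of badness for each. So, the problem is in \coNP. If
$\Gamma$ is also tame, we find the bad cells by solving the families
$\R_i(E)$, and the problem is in \Pol. For tame languages in general,
Proposition~\ref{prop:up} gives membership in \NP.

Finally, let $\Gamma$ be weakly $\circ$-closed, and let $E$ be a cell other
than the top cell. Each $a\in E\cap S_i$ satisfies $a\le\top$, and hence
$\top\not\le a$. By (\ref{eq:le}), some member of $\M_i$ is disjoint from
$E\cap S_i$. So, $\R_i(E)$ is $\circ$-closed, and we can decide in
polynomial time whether $E$ is bad. The program is consistent if and only
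if the top cell is not bad and some model avoids all other bad cells. This
condition is in \DP.
\end{proof}

\section{Lower Bounds}

In this section, $\Gamma$ is neither trivial nor classical. Templates
without models satisfy all conditions of Definition~\ref{def:props}, so we
may delete them. We fix two atoms $t$ and $f$. For disjoint sets $X_j$, we
write $T[X_1\mapsto a_1,\dots,X_k\mapsto a_k]$ for the instance of $T$ that
sends the atoms of $X_j$ to $a_j$ and \emph{all other atoms to $f$}. When
we take models of a template as witnesses, we take them from $\Mod(T)$.

\subsection{Constants and Choice}

We first show that $\Gamma$ can simulate a few basic rules. An
\emph{anchored program} has the form
\[
 P\cup\{t\la;\ \la f\}\cup\{\la\neg a\mid a\in A\},
\]
where $P$ is a $\Gamma$-program and $t,f\notin A$. We call the atoms in $A$
\emph{required}. They are true in every model, but the constraints give
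them no support. Every model contains $t$ and omits $f$, and no unfounded
set contains $t$.

\begin{lemma}\label{lem:anchor}
If $\Gamma$ is not deterministic, consistency of anchored programs reduces
to $\Cons(\Gamma)$. If $\Gamma$ is deterministic, the same holds for
anchored programs that have a model.
\end{lemma}
\begin{proof}
Let $G$ be the union of all instances $T[Y\mapsto t]$ with $T\in\Gamma$ and
$Y\in\Mod(T)$. Then $\{t\}\models G$. As $\Gamma$ is not trivial, some
template $T_0$ has a model $Y$ with $Y\notin\U_{T_0}(Y)$. Hence,
$\{t\}\notin\U_G(\{t\})$. By completeness, $\emptyset$ is not a model of
$T_0$, and so not of $G$. As $\Gamma$ is not classical, we can also fix
$T_*\in\Gamma$, a model $Y_*$, and $U_*\in\U_{T_*}(Y_*)$ such that
$X_*=Y_*\sm U_*$ is not a model of $T_*$.

\smallskip\noindent
\emph{Case A: $\at(T)\not\models T$ for some template $T$.} Then
$\{t,f\}\not\models G$. In the presence of $t\la$ and $\la f$, the instance
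$T_*[X_*\mapsto t,U_*\mapsto a]$ forces $a$ to be true and leaves $\{a\}$
unfounded. So, it can replace $\la\neg a$. We are left with a program
$P_t=P\cup\{t\la;\ \la f\}$, where $P$ is a $\Gamma$-program. If
$\{f\}\not\models G$, then $G$ is strongly equivalent to
$\{t\la;\ \la f\}$, and we output $P\cup G$.

Suppose that $\{f\}\models G$. Then every $\Mod(T)$ is closed under
complement, and so $G$ is symmetric in $t$ and $f$. With
$P_f=P\cup\{f\la;\ \la t\}$, we get
\[
 \AS(P\cup G)=\AS(P_t)\cup\AS(P_f).
\]
If consistency of $P_f$ implies that of $P_t$ for all $\Gamma$-programs
$P$, we again output $P\cup G$. Otherwise, we exchange $t$ and $f$ in a
counterexample. This gives a fixed $\Gamma$-program $K$ such that $K_t$ is
consistent and $K_f$ is not. We rename $K$ so that it shares at most $t$
and $f$ with $P$. Then $(P\cup K)_f$ is inconsistent, and $(P\cup K)_t$ is
consistent exactly when $P_t$ is. We output $P\cup K\cup G$.

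\smallskip\noindent
\emph{Case B: $\at(T)\models T$ for all templates $T$.} We write the
anchored program as $R\cup\{\la f\}$ and first remove $\la f$. If $\Gamma$
is deterministic, then so is $R$, since facts and constraints are
deterministic. By assumption, $R$ has a model without $f$. That model
includes every answer set of $R$, so the constraint can be dropped.

Otherwise, take a template $T$ and models $Y,Z$ with
$Y\sm Z\notin\U_T(Y)$. For fresh atoms $p$ and $q$, let
\[
 K=T[Y\cap Z\mapsto t,\ Y\sm Z\mapsto p,\ Z\sm Y\mapsto f,\
 \at(T)\sm(Y\cup Z)\mapsto q].
\]
Both $\{t,p\}$ and $\{t,f\}$ are models of $K$, and
$\{p\}\notin\U_K(\{t,p\})$. We replace $\la f$ by $K\cup\{\la\neg p\}$. If
$M$ is an answer set of $R\cup\{\la f\}$, then $M\cup\{p\}$ is an answer
set of the new program. Conversely, let $M$ be an answer set of the new
program. If $f\in M$, then $\{t,f\}\subseteq M$. By completeness, the
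nonempty set $M\cap\{p,q\}$ is then unfounded for $K$, and hence for the
whole program. So $f\notin M$. An unfounded subset of $M\sm\{p,q\}$ for $R$
contains no atom of $K$, and is therefore empty. Thus, $M\sm\{p,q\}$ is an
answer set of $R\cup\{\la f\}$.

Next, we replace each constraint $\la\neg a$, including $\la\neg p$, by
$T_*[X_*\mapsto t,\at(T_*)\sm X_*\mapsto a]$. In the presence of $t\la$,
this instance holds exactly when $a$ is true. By completeness, it leaves
$\{a\}$ unfounded.

Finally, we replace $t\la$ by a copy $G'$ of $G$ in which $f$ is renamed to
a fresh atom $g$. Since $G'$ includes $T_0[\at(T_0)\mapsto t]$, its models
are the sets containing $t$. By completeness, $\{g\}$ is unfounded in every
model that contains $g$, so no answer set contains $g$. On sets without
$g$, the program $G'$ has the same models and unfounded sets as $t\la$.
\end{proof}

A \emph{choice pair} on two distinct atoms $p,q\notin\{t,f\}$ is the program
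$\{p\vee q\la;\ \la p,q\}$. Its models contain exactly one of $p$ and $q$,
and its unfounded sets are those that contain neither.

\begin{lemma}\label{lem:choice}
If $\Gamma$ is not deterministic, then consistency of anchored programs
extended by choice pairs reduces to $\Cons(\Gamma)$.
\end{lemma}
\begin{proof}
Take $T\in\Gamma$ and models $Y,Z$ with $Y\sm Z\notin\U_T(Y)$, and let
\[
 D(p,q)=T[Y\cap Z\mapsto t,\ Y\sm Z\mapsto p,\ Z\sm Y\mapsto q].
\]
The sets $\{t,p\}$ and $\{t,q\}$ are models, and $\{p\}$ is not unfounded
in $\{t,p\}$. By completeness, $\{t\}$ is not a model. If $\{t,p,q\}$ is
not a model either, then $D(p,q)\cup D(q,p)$ acts as a choice pair in every
anchored program.

Otherwise, we use $D(p,q)\cup D(q,p)\cup D(x,p)\cup D(x,q)$, where $x$ is a
fresh required atom. A model contains at least one of $p$ and $q$. If it
contains both, then $\{x\}$ is unfounded by completeness. If it contains
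exactly one, say $p$, then all four instances are satisfied. In that case,
$D(p,q)$ keeps $p$ out of every unfounded set, and $D(x,q)$ does the same
for $x$. So, the answer sets are those obtained with the choice pair, with
$x$ added. Lemma~\ref{lem:anchor} completes the proof.
\end{proof}

\subsection{Encoding Formulas}

We encode formulas in two ways, in the models and in the unfounded sets.

\begin{lemma}\label{lem:models}
Let $\Gamma$ not be simple. From a propositional formula $\psi$, we can
construct in polynomial time an anchored program with choice pairs,
$S_\psi$, with two properties. Its models, restricted to $\var(\psi)$, are
the satisfying assignments of $\psi$. Each of its atoms other than $t$ and
$f$ belongs to a choice pair.
\end{lemma}
\begin{proof}
Consider the relations $\Mod(T)$ together with disequality and the unary
relations $\{0\}$ and $\{1\}$. Disequality is not preserved by $\wedge$ or
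$\vee$, and the other two Schaefer operations are excluded by assumption.
By Proposition~\ref{prop:bool}(2), all polymorphisms are projections. By
Proposition~\ref{prop:bool}(3) and the usual translation into 3-CNF, we can
write $\psi$ as an existentially quantified conjunction of these relations.
Here an equality is expressed by two disequalities. We give each variable
$v$ a choice pair with a fresh atom $\bar v$. We express $\Mod(T)$ by an
instance of $T$, disequality by a choice pair, and $v=1$ and $v=0$ by
requiring $v$ and $\bar v$, respectively.
\end{proof}

The second encoding is a form of the saturation technique of Eiter and
Gottlob [1995]. The hardness of finding a nonzero solution that underlies
it goes back to Creignou and H\'ebrard [1997], and Kirousis and Kolaitis
[2004] used restrictions of relations to the subsets of a model in the same
spirit. To avoid uncontrolled auxiliary atoms, we use the indicator
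construction of Jeavons et al.\ [1999].

\begin{lemma}\label{lem:sat}
Let $\varphi$ be a 1-in-3 formula.
\begin{enumerate}
\item If $\Gamma$ is not tame, we can construct in polynomial time a set
 $V\supseteq\var(\varphi)$ and a $\Gamma$-program $N_\varphi$ over
 $V\cup\{t,f\}$ as follows. The set $V\cup\{t\}$ is a model. The solutions
 of $\varphi$ are exactly the sets $U\cap\var(\varphi)$, where
 $U\subseteq V$ is nonempty and unfounded in this model.
\item If $\Gamma$ is not weakly tame, the same holds for a $\Gamma$-program
 $N_\varphi(p,\bar p)$ over $V\cup\{t,f,p,\bar p\}$ and its model
 $V\cup\{t,p\}$. In addition, $\{t,\bar p\}$ is a model.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2), consider all triples $(T,Y,Z)$ with $T\in\Gamma$ and
$Y,Z\in\Mod(T)$. For (1), consider instead the triples with $Y\in\Mod(T)$
and $Z=\emptyset$, and read $p$ as $t$ below. Each triple gives the
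relation $\{U\in\U_T(Y)\mid U\cap Z=\emptyset\}$, with coordinates
$Y\sm Z$. Let $\Lambda$ consist of these relations and $\{0\}$.

The constant $0$ is a polymorphism of $\Lambda$. Substituting it for the
third argument of majority or of $x\oplus y\oplus z$ yields $\wedge$ or
$\oplus$. By assumption, none of $\wedge$, $\vee$, $\oplus$ is a
polymorphism. Hence, no Schaefer operation is. By
Proposition~\ref{prop:bool}(2), the ternary polymorphisms of $\Lambda$ are
the constant $0$ and the three projections.

Take seven atoms $v_s$, for $s\in\{0,1\}^3\sm\{000\}$, and put $v_{000}=p$.
For each triple $(T,Y,Z)$ and all members $U_1,U_2,U_3$ of its relation, we
form an instance of $T$. It sends $a\in Y\sm Z$ to $v_s$, where $s_j=1$ if
and only if $a\in U_j$. It sends $Y\cap Z$ to $t$, $Z\sm Y$ to $\bar p$,
and all other atoms to $f$. Let $J$ be the union of these instances. The
set consisting of $t$, $p$ and the seven atoms has the preimage $Y$ in each
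instance, so it is a model of $J$. In (2), the set $\{t,\bar p\}$ has the
preimage $Z$, so it is a model as well. For a subset $U$ of the seven
atoms, define $g(s)=1$ if and only if $v_s\in U$. Then $U$ is unfounded in
the first model exactly when $g$ is a polymorphism of $\Lambda$, that is,
when $g$ is $0$ or a projection.

For each triple $(x,y,z)$ of $\varphi$, we take a copy of $J$ in which
$v_{100},v_{010},v_{001}$ are replaced by $x,y,z$. The atom $v_{111}$ is
replaced by one atom $w$ shared by all copies, and the other three atoms
are fresh. Let $V$ consist of the images of the seven atoms in all copies.
If an unfounded set $U\subseteq V$ omits $w$, it gives $g=0$ in each copy,
and so it is empty. If it contains $w$, it gives a projection in each copy,
and so it restricts to a solution. Conversely, a solution selects a
projection for each copy, and these define a nonempty unfounded set.
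\end{proof}

\begin{proposition}\label{prop:conp}
If $\Gamma$ is not tame, then $\Cons(\Gamma)$ is \coNP-hard. If $\Gamma$ is
neither deterministic nor simple, then it is \NP-hard. If both assumptions
hold, then it is \DP-hard.
\end{proposition}
\begin{proof}
Anchor $N_\varphi$ and require all atoms of $V$. The result has the single
model $V\cup\{t\}$, which is an answer set if and only if $\varphi$ has no
solution. The program $S_\psi$ is consistent if and only if $\psi$ is
satisfiable. If the two programs share only $t$ and $f$, their union is
consistent if and only if both are. We conclude by Lemmas~\ref{lem:anchor}
and~\ref{lem:choice}.
\end{proof}

\subsection{Separable Languages}

One lower bound of Case (5) remains. For it, we must be able to force an
atom to be true, depending on a guess, without supporting it.

\begin{lemma}\label{lem:link}
Let $\Gamma$ be separable and not weakly tame. There is an instance
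$L(v,p,\bar p)$ of a template, over $\{t,f,v,p,\bar p\}$, such that
$\{t,\bar p\}$ and $\{t,p,v\}$ are models, $\{t,p\}$ is not a model, and
$\{v\}$ is unfounded in $\{t,p,v\}$.
\end{lemma}
\begin{proof}
As $\Gamma$ is not weakly $\cap$-closed, some template $T$ has models $Y,Z$
and sets $U_1,U_2\in\U_T(Y)$ disjoint from $Z$ with
$U_1\cap U_2\notin\U_T(Y)$. We claim that some $U\in\U_T(Y)$ is disjoint
from $Z$ and has $Y\sm U\not\models T$. Suppose not. If $T$ is outward,
then $U_1\sm(Y\sm U_2)=U_1\cap U_2$ is unfounded, a contradiction. If $T$
is inward, then $U_3=U_1\cap(Y\sm U_2)$ is unfounded and disjoint from $Z$.
Hence, $U_1\cap(Y\sm U_3)=U_1\cap U_2$ is unfounded, again a contradiction.
With $U$ as in the claim, we take
\[
 L(v,p,\bar p)=T[U\mapsto v,\ Y\sm(U\cup Z)\mapsto p,\ Y\cap Z\mapsto t,\
 Z\sm Y\mapsto\bar p].\qedhere
\]
\end{proof}

\begin{proposition}
If $\Gamma$ is separable, and neither deterministic, simple, nor weakly
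tame, then $\Cons(\Gamma)$ is \Th-hard.
\end{proposition}
\begin{proof}
Wagner [1987] showed that the following problem is \Th-hard. Given formulas
$\chi_1,\dots,\chi_{2k}$, of which the satisfiable ones form an initial
segment, decide whether an odd number of them is satisfiable. This holds if
and only if, for some $i$, $\chi_{2i-1}$ is satisfiable and $\chi_{2i}$ is
not. Let $\psi_i=\chi_{2i-1}$, and let $\varphi_i$ be a 1-in-3 formula
equisatisfiable with $\chi_{2i}$, all on disjoint variables. Put
\[
 \psi=(p_1\vee\dots\vee p_k)\wedge\bigwedge_{i=1}^k(p_i\to\psi_i).
\]
Our program consists of $S_\psi$, the programs
$N_{\varphi_i}(p_i,\bar p_i)$ with pairwise disjoint fresh sets $V_i$, and
the instances $L(v,p_i,\bar p_i)$ for $v\in V_i$.

Suppose that $\psi_i$ is satisfiable and $\varphi_i$ has no solution. Take
a model of $S_\psi$ that contains $p_i$ and no other $p_j$, and add $V_i$.
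This is a model of the whole program. Its unfounded sets lie in $V_i$, so
they are empty by Lemma~\ref{lem:sat}. Conversely, an answer set contains
some $p_i$. Then $\psi_i$ is satisfiable, and the instances of $L$ force
all of $V_i$ to be true. A solution of $\varphi_i$ would give a nonempty
subset of $V_i$ that is unfounded for $N_{\varphi_i}(p_i,\bar p_i)$, and
also for all other blocks. So, $\varphi_i$ has no solution.
Lemma~\ref{lem:choice} completes the reduction.
\end{proof}

\subsection{Languages That Are Not Separable}

Here the key is a program that supports a required atom $x$ exactly when a
guessed atom $p$ is true.

\begin{lemma}\label{lem:switch}
Let $\Gamma$ not be separable. There are a set $B$, equal to $\{x\}$ or
$\{x,z\}$, and a $\Gamma$-program $W$ over $B\cup\{t,f,p,q\}$ such that
\begin{enumerate}
\item $\{t,p,x\}$ is a model in which $\{x\}$ is not unfounded;
\item $\{t,q\}\cup B$ is a model in which $B$ is unfounded;
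\item if $z\in B$, then $\{z\}$ is not unfounded in $\{t,q\}\cup B$, and
 $\{t,q,x\}$ is not a model.
\end{enumerate}
\end{lemma}
\begin{proof}
For a template $T$, models $Y,Z$, and $U\in\U_T(Y)$, let
\[
 I(T,Y,Z,U)=T[U\cap Z\mapsto x,\ U\sm Z\mapsto z,\ (Y\cap Z)\sm U\mapsto t,\
 Y\sm(U\cup Z)\mapsto q,\ Z\sm Y\mapsto p].
\]
The preimages of $\{t,p,x\}$, $\{t,q,x,z\}$ and $\{x,z\}$ are $Z$, $Y$ and
$U$. So, the first two sets are models of every such instance, and
$\{x,z\}$ is unfounded in the second.

Since $\Gamma$ is not inward, we can choose $(T,Y,Z,U)$ with
$U\cap Z\notin\U_T(Z)$. Its instance satisfies (1). If we can choose it
with $U\subseteq Z$, then $z$ does not occur, and we take this instance
with $B=\{x\}$.

Otherwise, the second half of the condition for being outward holds for all
templates. Since $\Gamma$ is not outward, there is $(T',Y',Z',U')$ with
$U'\in\U_{T'}(Y')$ and $U'\sm Z'\notin\U_{T'}(Y')$. We let $W$ be the union
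of the two instances, and $B=\{x,z\}$. Because of the second instance,
$\{z\}$ is not unfounded in $\{t,q,x,z\}$. By completeness, $\{t,q,x\}$ is
not a model.
\end{proof}

We use copies of $W$ in anchored programs, with $x$ required, a choice pair
on $p$ and $q$, and $z$ fresh for each copy. We call such a copy a
\emph{switch from $p$ to $x$}. It is \emph{on} if $p$ is true, and
\emph{off} otherwise. Lemma~\ref{lem:switch} has two consequences.
\begin{itemize}
\item[(S1)] In any model, the set $B$ of a switch that is off consists of
 true atoms and is unfounded for that switch.
\item[(S2)] Suppose that we make $z$ true exactly in the switches that are
 off. Then all switches are satisfied. An unfounded set of the whole
 program contains the atom $z$ of a switch only if it contains its atom
 $x$. It does not contain $x$ if the switch is on.
\end{itemize}

\begin{proposition}
Let $\Gamma$ be neither deterministic nor separable. Then $\Cons(\Gamma)$
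is \NP-hard. If $\Gamma$ is not tame, it is \Si-hard.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:choice}, we may use anchored programs with choice pairs.
Given a CNF formula, we take a choice pair on the two literals of each
variable. For each clause $c$, we take a required atom $x_c$ and a switch
to $x_c$ from each literal of $c$. A satisfying assignment, extended as in
(S2), is an answer set. If a model falsifies $c$, then all switches to
$x_c$ are off. By (S1), the union of their sets $B$ is unfounded. This
proves \NP-hardness.

For the second claim, we start from the \Si-complete problem of deciding
$\exists x_1\dots x_n\forall\vec u\,\neg\psi$, with $\psi$ in 3-CNF. By
Proposition~\ref{prop:bool}(3), we can construct a 1-in-3 formula $\varphi$
whose solutions, restricted to $x_1,\dots,x_n$, are the assignments that
satisfy $\exists\vec u\,\psi$. We add variables $y_i$ such that every
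solution contains exactly one of $x_i$ and $y_i$. The question is whether
some assignment to $x_1,\dots,x_n$ extends to no solution of $\varphi$.

We take $N_\varphi$ and require all atoms of $V$. For each $i$, we add a
choice pair on fresh atoms $p_i$ and $q_i$, a switch from $p_i$ to $y_i$,
and a switch from $q_i$ to $x_i$. A model represents the assignment that
makes $x_i$ true if and only if $p_i$ is in the model.

Suppose that an assignment $\alpha$ extends to no solution. Take the model
that represents $\alpha$ and is as in (S2), and let $U$ be unfounded in it.
Then $U$ omits $y_i$ if $\alpha(x_i)=1$, and omits $x_i$ if
$\alpha(x_i)=0$. If $U\cap V$ were nonempty, Lemma~\ref{lem:sat} would give
a solution extending $\alpha$. So $U\cap V=\emptyset$, and $U=\emptyset$ by
(S2). Thus, the model is an answer set.

Conversely, let a model represent an assignment that extends to a solution.
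Let $U\subseteq V$ be a nonempty unfounded set for $N_\varphi$ that
restricts to this solution. All switches to atoms of $U$ are off. We add
their sets $B$ to $U$. By (S1), the result is unfounded for these switches.
It contains no atom of any other switch or of a choice pair. Hence, it is
unfounded for the whole program, and the model is not an answer set.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences of the Classification}

\subsection{Classes with Consistency in NP}

For sets $A,C$ of atoms and $\epsilon\in\{0,1\}$, the \emph{parity rule}
$(\bigoplus A=\epsilon)\la\neg C$ stands for the rules $A\sm B\la B,\neg C$
with $B\subseteq A$ and $|B|\not\equiv\epsilon\pmod 2$. The four rules in
the introduction form a parity rule. A program is \emph{affine} if it is a
union of parity rules and constraints. A subset $U$ of a model $Y$ is then
unfounded if and only if $|U\cap A|$ is even for each parity rule with
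$C\cap Y=\emptyset$. So, affine programs are $\sd$-closed, and their answer
sets can be verified by Gaussian elimination.

A program is strongly equivalent to a normal one if and only if it is
$\cup$-closed [Eiter et al., 2013], and to a dual-normal one if and only if
it is $\cap$-closed [Fichte et al., 2015]. In those papers, the conditions
are called closure under here-intersection and under here-union. The other
properties that we need have similar descriptions.

\begin{proposition}\label{prop:syntax}
Every $\sd$-closed program is strongly equivalent to an affine program.
Every trivial program is strongly equivalent to one whose proper rules have
nonempty positive bodies. Every classical program is strongly equivalent to
a positive one.
\end{proposition}
\begin{proof}
For $Y\in\Mod(P)$, let $F_Y=\{Y\sm U\mid U\in\U_P(Y)\}$. If $P$ is
$\sd$-closed, then $F_Y$ is defined, among the subsets of $Y$, by parity
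equations over $Y$. If $P$ is trivial, then $\emptyset\in F_Y$. In that
case, $F_Y$ is defined by the rules $Y\sm X\la X$ for $X\subseteq Y$ with
$X\notin F_Y$, and each such $X$ is nonempty. In both cases, we add
$\neg(\at(P)\sm Y)$ to the bodies. Let $P'$ consist of the resulting rules
for all $Y\in\Mod(P)$, and of constraints that exclude exactly the
non-models of $P$.

Let $Z\in\Mod(P)$. The rules for $Y$ survive in the reduct by $Z$ exactly
when $Z\subseteq Y$. In that case, $F_Z\subseteq F_Y$ by completeness.
Hence, $Z\models P'$, and the subsets of $Z$ that satisfy $P'^Z$ are the
members of $F_Z$. So, $P$ and $P'$ are strongly equivalent.

If $P$ is classical, completeness shows that $F_Y$ consists of all models
of $P$ contained in $Y$. So, we can move the negated atoms of each rule to
its head as unnegated atoms.
\end{proof}

The next result needs no finiteness assumption on the class.

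\begin{theorem}\label{thm:np}
Let $\mathcal C$ be a class of programs closed under union and
substitution. Either consistency is \coNP-hard for $\mathcal C$, or one of
the following five classes contains, up to strong equivalence, all programs
of $\mathcal C$:
\begin{enumerate}
\item the programs whose proper rules have nonempty positive bodies;
\item the positive programs;
\item the normal programs;
\item the dual-normal programs;
\item the affine programs.
\end{enumerate}
For each of these five classes, consistency is in \NP.
\end{theorem}
\begin{proof}
Suppose that none of the five classes has this property. By
Proposition~\ref{prop:syntax} and the characterizations preceding it,
$\mathcal C$ contains a program that is not trivial, one that is not
classical, and, for each $\circ$, one that is not $\circ$-closed. These
programs form a language $\Gamma$ whose programs lie in $\mathcal C$, and
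Proposition~\ref{prop:conp} applies. For the last claim, the first class
has no nonempty answer sets, classes (2)--(4) are covered by Truszczy\'nski
[2011], and we treated affine programs above.
\end{proof}

The last class cannot be omitted. For the example of the introduction, the
unfounded sets of $\{a,b,c\}$ are $\emptyset$ and the three pairs. This
family is closed under neither union nor intersection. Together with
$\la\neg a$, the example is neither trivial nor classical.

\subsection{Deterministic Languages}

Case (3) of Theorem~\ref{thm:main} does not name a many-one degree for
languages that are not tame. The following result shows why it should not
be expected to fit into the list of the other cases. \textsc{Unique Sat}
asks whether a formula has exactly one satisfying assignment. It is
\coNP-hard and in \DP, and it is not known to be complete for either class
under deterministic reductions [Blass and Gurevich, 1982].

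\begin{proposition}
There is a deterministic language $\Gamma$ such that $\Cons(\Gamma)$ is
many-one equivalent to \textsc{Unique Sat}.
\end{proposition}
\begin{proof}
For each of the four sign patterns of a clause on three variables, we take
a template whose atoms are the six literals. Its models are the satisfying
assignments of the clause, written as sets of three true literals. We put
$\U(Y)=\{Y\sm Z\mid Z\text{ a model}\}$. The models form an antichain, so
such a program exists, and it is deterministic.

Given a 3-CNF formula, we take one instance for each clause. The models of
the union are the satisfying assignments. A subset of a model is unfounded
if and only if flipping its literals gives a satisfying assignment. So, the
program is consistent if and only if the formula has exactly one satisfying
assignment. The usual translation into 3-CNF preserves the number of
solutions, which gives one reduction.

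Conversely, for every $\Gamma$-program $P$, the set $\Mod(P)$ is an
antichain. An answer set is contained in every model, and hence it is the
only member of $\Mod(P)$. So, $P$ is consistent if and only if there is
exactly one pair $(Y,U)$ with $Y\in\Mod(P)$ and $U\in\U_P(Y)$. These pairs
are the satisfying assignments of a formula that can be written down in
polynomial time.
\end{proof}

\subsection{Queries and Arbitrary Formulas}

Deciding whether some answer set of a $\Gamma$-program satisfies a given
set of literals is the problem $\Cons(\Gamma\cup\{\{\la a\},\{\la\neg
a\}\})$. Theorem~\ref{thm:main} therefore also classifies credulous
reasoning for conjunctions of literals and, by complementation, skeptical
reasoning for clauses. For positive templates, the latter is inference from
minimal models, the problem studied by Kirousis and Kolaitis [2004] and
Durand et al.\ [2012].

Choice rules, nested expressions and aggregates can be treated as
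propositional theories under the equilibrium semantics [Pearce, 1997;
Ferraris, 2005]. For a theory, let $U\in\U(Y)$ mean that $(Y\sm U,Y)$ is a
model in the logic of here-and-there. Proposition~\ref{prop:basic}(1)--(3)
remain valid, but completeness can fail. It is restored if the language can
name the complement of an atom by
\[
 N(a,b)=\{b\la\neg a;\ \la a,b\}.
\]

\begin{corollary}
Let $\Gamma$ be a finite set of propositional theories that contains
$N(a,b)$. Then $\Cons(\Gamma)$ is in \Pol\ or complete for one of \NP,
\coNP, \DP, \Th, and \Si.
\end{corollary}
\begin{proof}
For $T\in\Gamma$, let $T'=T\cup\bigcup_{a\in\at(T)}N(a,\bar a)$, with fresh
atoms $\bar a$. The models of $T'$ form an antichain. So, some program
$T''$ has the same models and unfounded sets as $T'$. Let $\Gamma''$
consist of these programs. Replacing each block $T''\sigma$ by $T'\sigma$
reduces $\Cons(\Gamma'')$ to $\Cons(\Gamma)$. Conversely, we add
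$N(a,\bar a)$ for every atom $a$ of a given union of instances, with
$\bar a$ fresh. This extends each answer set by the atoms $\bar a$ for
which $a$ is false, and creates no other answer sets. The result is
strongly equivalent to a $\Gamma''$-program, obtained block by block.

The template arising from $N(a,b)$ has the disjoint models $\{b,\bar a\}$
and $\{a,\bar b\}$, and the first is not unfounded in itself. So,
$\Gamma''$ is not deterministic, and Theorem~\ref{thm:main} gives the
claim.
\end{proof}

\section{Conclusions}

We classified the consistency problem for all finitely generated classes of
disjunctive programs. The classification is complete under Turing
reductions. Under many-one reductions, it is complete except for the
deterministic languages that are neither trivial, classical, nor tame. It
also shows that the affine programs were the only nontrivial class with
consistency in \NP\ that was missing next to the positive, normal and
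dual-normal ones, among the classes closed under union and substitution and
assuming $\NP\ne\coNP$.

Several questions remain. For the exceptional languages, we have only
placed the problem between \coNP\ and \Th, and we do not know how many
degrees occur. For arbitrary propositional theories, we do not know whether
a classification exists without the template $N(a,b)$, since our simulation
of constants relies on completeness. Finally, affine programs suggest a
practical task. Solvers could recognize parity rules and test their
minimality by linear algebra, as they already use dedicated tests for normal
and head-cycle free programs.

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt\parsep0pt}
\item R. Ben-Eliyahu and R. Dechter. Propositional semantics for
 disjunctive logic programs. \emph{Ann. Math. Artif. Intell.} 12, 1994.
\item A. Blass and Y. Gurevich. On the unique satisfiability problem.
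 \emph{Information and Control} 55, 1982.
\item V. Bodnarchuk, L. Kaluzhnin, V. Kotov, and B. Romov. Galois theory
 for Post algebras I, II. \emph{Cybernetics} 5, 1969.
\item G. Brewka, T. Eiter, and M. Truszczy\'nski. Answer set programming at
 a glance. \emph{Commun. ACM} 54(12), 2011.
\item S. Buss and L. Hay. On truth-table reducibility to SAT.
 \emph{Inf. Comput.} 91, 1991.
\item P. Chapdelaine, M. Hermann, and I. Schnoor. Complexity of default
 logic on generalized conjunctive queries. In \emph{Proc. LPNMR}, 2007.
\item H. Chen. A rendezvous of logic, complexity, and algebra. SIGACT News
 Logic Column 17, arXiv:cs/0611018, 2006.
\item N. Creignou and J.-J. H\'ebrard. On generating all solutions of
 generalized satisfiability problems. \emph{RAIRO Inform. Th\'eor. Appl.}
 31, 1997.
\item A. Durand, M. Hermann, and G. Nordh. Trichotomies in the complexity
 of minimal inference. \emph{Theory Comput. Syst.} 50(3), 2012.
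\item T. Eiter, M. Fink, J. P\"uhrer, H. Tompits, and S. Woltran.
 Model-based recasting in answer-set programming. \emph{J. Appl.
 Non-Classical Logics} 23, 2013.
\item T. Eiter and G. Gottlob. On the computational cost of disjunctive
 logic programming: Propositional case. \emph{Ann. Math. Artif. Intell.}
 15, 1995.
\item P. Ferraris. Answer sets for propositional theories. In \emph{Proc.
 LPNMR}, 2005.
\item J. K. Fichte, M. Truszczy\'nski, and S. Woltran. Dual-normal logic
 programs -- the forgotten class. \emph{Theory Pract. Log. Program.} 15,
 2015. arXiv:1507.05388.
\item D. Geiger. Closed systems of functions and predicates. \emph{Pacific
 J. Math.} 27, 1968.
\item M. Gelfond and V. Lifschitz. Classical negation in logic programs and
 disjunctive databases. \emph{New Generation Comput.} 9, 1991.
\item P. Jeavons, D. Cohen, and M. Gyssens. How to determine the expressive
 power of constraints. \emph{Constraints} 4, 1999.
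\item L. Kirousis and P. Kolaitis. A dichotomy in the complexity of
 propositional circumscription. \emph{Theory Comput. Syst.} 37(6), 2004.
\item N. Leone, P. Rullo, and F. Scarcello. Disjunctive stable models:
 Unfounded sets, fixpoint semantics, and computation. \emph{Inf. Comput.}
 135, 1997.
\item V. Lifschitz, D. Pearce, and A. Valverde. Strongly equivalent logic
 programs. \emph{ACM Trans. Comput. Log.} 2, 2001.
\item G. Nordh and B. Zanuttini. What makes propositional abduction
 tractable. \emph{Artif. Intell.} 172, 2008.
\item D. Pearce. A new logical characterisation of stable models and answer
 sets. In \emph{Non-Monotonic Extensions of Logic Programming}, Springer,
 1997.
\item E. Post. \emph{The Two-Valued Iterative Systems of Mathematical
 Logic}. Princeton University Press, 1941.
\item T. Schaefer. The complexity of satisfiability problems. In
 \emph{Proc. STOC}, 1978.
\item M. Truszczy\'nski. Trichotomy and dichotomy results on the complexity
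 of reasoning with disjunctive logic programs. \emph{Theory Pract. Log.
 Program.} 11, 2011. arXiv:1007.2816.
\item H. Turner. Strong equivalence made easy: Nested expressions and
 weight constraints. \emph{Theory Pract. Log. Program.} 3, 2003.
\item K. Wagner. More complicated questions about maxima and minima, and
 some closures of NP. \emph{Theor. Comput. Sci.} 51, 1987.
\end{list}

\end{document}
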